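\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}\newcommand{\sX}{{}^*\mathbb X}
\newcommand{\G}{\mathbb G}\newcommand{\F}{\mathbb F}\newcommand{\Ex}{\mathbb E}
\newcommand{\A}{\mathcal A}\newcommand{\cR}{\mathcal R}\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}\newcommand{\cC}{\mathcal C}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
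\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Zone}{\mathrm{Zone}}\newcommand{\vp}{\varphi}

\title[Arithmeticity of extended symmetries]{Arithmeticity of Extended Symmetries of Linearly Repetitive $\Z^d$-Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be an aperiodic, linearly repetitive $\Z^d$-subshift, and let $\Gamma\leqslant\GL(d,\Z)$ be the group of linear components of its extended symmetries, of any radius. We prove that $\Gamma$ contains a full congruence subgroup of the unit group of a matrix algebra, as a normal subgroup with virtually polycyclic quotient. It follows that (i) the normaliser $\cN(\X)$ is finitely presented, and (ii) the semisimple part of the Zariski closure of $\Gamma$ is built from special linear groups over division algebras. Unless $\cN(\X)$ is virtually polycyclic, $\X$ is Toeplitz along a rational subspace. No substitution rule or spectral property is assumed.
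\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a $\Z^d$-subshift $\X$ form two groups. The \emph{centraliser} $\cC(\X)$ consists of the homeomorphisms that commute with the shift action. The \emph{normaliser} $\cN(\X)$ consists of those that commute with it up to a change of basis of $\Z^d$, which are called \emph{extended symmetries} \cite{BRY}. Low complexity is known to make the centraliser small. It is virtually cyclic for minimal $\Z$-shifts of linear complexity \cite{CK,DDMP}, and virtually $\Z^d$ for aperiodic primitive digit substitutions \cite{CabL}.

Much less is known about $\Gamma=\cN(\X)/\cC(\X)$, a subgroup of $\GL(d,\Z)$ that plays the part of the point group of a crystal. It is finite for bijective block substitutions and some of their relatives \cite{B,BLM,Cab}. Bustos-Gajardo, Luz and Ma\~nibo \cite{BGLM} treat non-bijective substitutions. They compute the radius-zero extended symmetries that permute supertiles, and they constrain $\Gamma$ through the height lattice and the irregular fibres. In the other direction, Cabezas and Petite \cite{CabP} found substitutive Toeplitz shifts with $\Gamma=\GL(d,\Z)$, and pointed out that the algebraic structure of normalisers is largely open. See \cite{GP} for further Toeplitz examples, \cite{Kw} for self-similar tiling spaces, and \cite{FM} for random sets with full affine symmetry.

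A subgroup of $\GL(d,\Z)$ can be infinitely generated, or Zariski dense in $\SL(d)$ and yet of infinite index. We know of no published result that excludes either behaviour for $\Gamma$, even for hypercubic block substitutions. Here we give a structure theorem for all \emph{linearly repetitive} shifts \cite{Du,LP}. This class contains the shifts of primitive hypercubic block substitutions \cite{Sol}, and uncountably many shifts that come from no substitution.

Let $P$ be the last term of the derived series of the identity component of the Zariski closure of $\Gamma$. It is a connected perfect $\Q$-group, and it is trivial exactly when $\Gamma$ is virtually solvable. The space $\fA=\mathrm{span}_\Q\{A-1: A\in P(\Q)\}$ is closed under multiplication. We put $W=\fA\R^d$ and
\[
\Gamma(q)=\{A\in\GL(d,\Z): A-1\in\fA\cap q\,\Mat(d,\Z)\}.
\]

\begin{theorem}\label{thm:main}
Let $\X$ be an aperiodic, linearly repetitive $\Z^d$-subshift. Then $\Gamma(q)\leqslant\Gamma$ for some $q\geqslant1$. This subgroup is normal, and $\Gamma/\Gamma(q)$ is virtually polycyclic.
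\end{theorem}

The theorem produces new symmetries from given ones. For instance, if $\Gamma$ contains a Zariski dense subgroup of $\SL(d)$, or only of a symplectic group in its standard representation, then it contains a principal congruence subgroup of $\GL(d,\Z)$.

\begin{corollary}\label{cor:main}
For $\X$ as above, $\cN(\X)$ is finitely presented. The quotient of $P$ by its unipotent radical is a product of groups $\SL(m,D)$, with $D$ a division algebra over a number field.
\end{corollary}

These results are proved in Section~\ref{sec:main}. On the way, in Section~\ref{sec:zones}, we show that a large normaliser forces periodicity. Write $W_\Z=W\cap\Z^d$. We call a point \emph{Toeplitz along $W$} if, for each $n\in\Z^d$, it is constant on $n+G$ for some finite-index subgroup $G\leqslant W_\Z$.

\begin{theorem}\label{thm:toeplitz}
Let $\X$ be as above, and suppose that $\cN(\X)$ is not virtually polycyclic. Then $W\neq0$, the points that are Toeplitz along $W$ form a residual set, and $\X$ has an infinite odometer factor.
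\end{theorem}

In particular, a weakly mixing linearly repetitive shift has a virtually polycyclic normaliser.

In Section~\ref{sec:limit}, we pass to a scaling limit, where the return vectors span the sum of physical space and a finite-dimensional space $Z$. Sections~\ref{sec:fields} and~\ref{sec:windows} show that $P$ acts trivially on $Z$. In Section~\ref{sec:zones}, a pigeonhole argument turns this into exact periods. In Section~\ref{sec:main}, the periods allow us to form integer affine combinations of extended symmetries.

Several tools are adapted from earlier work. The limit space carries a version of Lagarias' address map \cite{Lag}. Its contracting part corresponds to the asymptotically negligible classes of Clark and Sadun \cite{CS}, and our windows are Rauzy fractals \cite{Rau}. The distribution in Section~\ref{sec:limit} is modelled on Bufetov's H\"older cocycles \cite{Buf}; see \cite{ST} for Oseledets splittings in tiling cohomology. Furstenberg's lemma is used as in proofs of relative property~(T) \cite{Bur}. The pigeonhole argument is an analogue of the finiteness of the kernel of an automatic sequence \cite{AS}.

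\section{Preliminaries}

\subsection{Shifts and extended symmetries}
Let $\X\subseteq\A^{\Z^d}$ be a subshift over a finite alphabet, with $(\sigma_nx)_i=x_{i+n}$. We write $E=\R^d$, with the maximum norm, and $B_r=\{n\in\Z^d:|n|\leqslant r\}$. A function on $\X$ is \emph{$r$-local} if it depends only on $x|_{B_r}$. Throughout, $\X$ is \emph{aperiodic} (the action is free) and \emph{linearly repetitive}: there is an integer $\ell$ such that, for all $r\geqslant1$, each legal pattern on $B_r$ occurs inside each legal pattern on $B_{\ell r}$. In particular, $\X$ is minimal.

An extended symmetry with \emph{linear component} $A\in\GL(d,\Z)$ is a homeomorphism $\Phi$ of $\X$ with $\Phi\sigma_n=\sigma_{An}\Phi$ for all $n$. By continuity, $(\Phi x)_{An}$ depends only on $x|_{n+B_r}$, for some $r$.

The next lemma is essentially known; compare \cite{Len} for (i), \cite{LP} for (ii), and \cite{Du,CK} for (iii). We need (ii) uniformly in $r$, so we include the proofs.

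\begin{lemma}\label{lem:LR}
\leavevmode
\begin{enumerate}
\item If $v\neq0$ and $x,\sigma_vx$ agree on $B_r$, then $|v|>r/\ell$.
\item $\X$ has a unique invariant probability measure $\mu$. There are $C$ and $0<\eta\leqslant\frac12$ such that, for $r,t\geqslant1$ and $r$-local $f$ with $|f|\leqslant1$, the average of $f(\sigma_nx)$ over any box with all sides at least $tr$ is within $Ct^{-2\eta}$ of $\int f\,\mathrm d\mu$.
\item Every endomorphism of $\X$ is invertible, and $\cC(\X)/\Z^d$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise every legal pattern on $B_{|v|}$ occurs in $x|_{B_r}$, and so has equal letters at $0$ and $v$. Then $\sigma_v$ is the identity.

(ii) For an integer $s\geqslant r$, let $a^+(s)$ and $a^-(s)$ be the extreme averages, over all points and all boxes with sides at least $s$. By subdivision, they are attained on boxes with sides in $[s,2s)$. Put $b=4\ell+3$. A box with sides in $[bs,2bs)$ contains a copy of a box attaining $a^-(s)$, with its $r$-neighbourhood, at distance at least $s$ from the boundary. The complement of the small box splits into boxes with sides at least $s$. Hence $a^+(bs)\leqslant a^+(s)-(2b)^{-d}(a^+(s)-a^-(s))$, while $a^-(bs)\geqslant a^-(s)$. Now iterate.

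(iii) An endomorphism of radius at most $2r$ is determined by the image of one fixed point on $B_{2\ell r}$. So there are at most $|B_{2\ell^2r}|$ of them. On the other hand, $N$ endomorphisms of radius at most $r$ that are distinct modulo shifts give $N|B_r|$ of them. Thus there are finitely many endomorphisms modulo shifts. Each is surjective by minimality, so some positive power of it is a shift.
\end{proof}

\subsection{Linear groups}\label{sec:groups}
A real linear group is \emph{distal} if all eigenvalues of its elements have modulus one.

\begin{fact}\label{fact:groups}
\leavevmode
\begin{enumerate}
\item An irreducible distal group is bounded \cite{CG}.
\item A discrete distal group is virtually solvable.
\item If a Zariski connected linear group preserves a probability measure on projective space, it acts on some non-zero invariant subspace with relatively compact projective image.
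\item Every subgroup of $\GL(d,\Z)$ has a finitely generated Zariski dense subgroup.
\end{enumerate}
\end{fact}

In (ii), the group is amenable by (i), and the Tits alternative \cite{Tits} applies. Item (iii) is Furstenberg's lemma \cite[Sec.~3.2]{Zim}, applied to a subspace of largest mass among those of least dimension with positive mass. For (iv), take a finitely generated subgroup whose closure has maximal dimension. Modulo the identity component of that closure, the whole group is a torsion subgroup of some $\GL(n,\Q)$, hence finite.

Until the last step of the proof of Theorem~\ref{thm:main}, we assume that $P\neq1$. The group $\Gamma\cap P$ is Zariski dense in $P$. Fix a finitely generated group $\cN_1\leqslant\cN(\X)$ whose group of linear components $\Gamma_1=\langle A_1,\dots,A_h\rangle$ is Zariski dense in $P$. Let $\cR\subseteq\Mat(d,\Z)$ be the $\Z$-span of $\Gamma_1$, and $\cI\subseteq\cR$ the ideal spanned by the matrices $A-1$ with $A\in\Gamma_1$. Then $W=\cI E$.

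We shall often use that $P$ is connected and perfect. In any algebraic representation it has determinant one, and it acts trivially if its image is virtually solvable. Zariski density in $P$ passes to finite-index subgroups and to commutator subgroups.

We can therefore also fix a finitely generated free group $\F$ and a homomorphism $\gamma\mapsto\Phi_\gamma$ from $\F$ to $[\cN_1,\cN_1]$ whose linear components $A_\gamma$ are Zariski dense in $P$. For a finitely generated group $\F'$, let $\F'[N]$ be the intersection of the kernels of its actions on sets of at most $N$ points. This is a normal subgroup of finite index.

\subsection{Markers}\label{sec:markers}
Fix $x^0\in\X$. A \emph{marker of level $k$} of $x$ is a site $n$ such that $\sigma_nx$ and $x^0$ agree on $B_{2^k}$. These markers are $2^k/\ell$-separated and $\ell2^k$-dense. Let $m_k(x)$ be the one nearest to the origin, with ties broken lexicographically.

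Every legal pattern on $B_{t2^k}$ occurs in $x^0|_{B_{\ell t2^k}}$, which has boundedly many markers of level $k$. So \emph{the number of patterns of radius $t2^k$ centred at a marker of level $k$ is bounded in terms of $t$}. For $t=2\ell$ we call them the \emph{types} of level $k$. We write $[\tau]$ for the set of points that show the type $\tau$ around the origin.

Let $F_k$ be the set of differences, of size at most $4\ell2^k$, of two level-$k$ markers of a point. Its cardinality is bounded. Following a segment, one sees that any difference $v$ of level-$k$ markers is a sum of at most $2^{-k}|v|+2$ elements of $F_k$.

\begin{lemma}\label{lem:transport}
Let $\Phi\in\cN(\X)$ have linear component $A$. There is $c$ such that, if $m$ is a marker of $x$ of level $k+c$, then $Am+m_k(\Phi x^0)$ is a marker of $\Phi x$ of level $k$.
\end{lemma}

\begin{proof}
For large $c$, the points $\sigma_{Am}\Phi x$ and $\Phi x^0$ agree on $B_{(\ell+1)2^k}$.
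\end{proof}

\subsection{Ultrapowers}\label{sec:ultra}
Given integers $k_j\to\infty$ and a free ultrafilter on the indices $j$, let $\sX$ be the ultrapower of $\X$. Its points are configurations on ${}^*\Z^d$. We use transfer, countable saturation and the Loeb measure; see \cite{Gol}. Put $R=(2^{k_j})_j$ and
\[
\G=\{n\in{}^*\Z^d:|n|\leqslant tR\text{ for some }t\in\R\},\qquad \G_W=\G\cap{}^*W.
\]
For $n\in\G$, let $\bar n\in E$ be the standard part of $n/R$. The Loeb measure of $\mu$ is invariant under $\G$ and $\cN(\X)$, and $\Ex$ denotes its expectation. In $\sX$, the level $k\in\Z$ stands for $(k_j+k)_j$, and only markers in $\G$ are considered. Objects of level $k$ thus have size about $2^kR$. Constants $C$ may change from line to line, but never depend on the level or the point.

\section{The scaling limit}\label{sec:limit}

\subsection{The space of return vectors}\label{sec:space}
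For each level of $\X$, list the elements of $F_k$ and the types, using lists of a fixed length. The \emph{datum} $D_k$ records:
\begin{itemize}
\item all integer relations among the vectors in the lists $F_k,F_{k+1},A_1F_k,\dots,A_hF_k$;
\item all \emph{edges} $(\tau,\tau',v)$, where $v\in F_k$, $|v|\leqslant2\ell2^k$, and the type $\tau$ of level $k$ occurs with centre $-v$ in the type $\tau'$ of level $k+1$.
\end{itemize}
With the topology of pointwise convergence on sets of relations, the data lie in a compact metrisable space.

Let $I_i\subseteq[i,\infty)$ be any integer intervals with $|I_i|\to\infty$. Consider all limits of sequences $(D_{k_j+k})_{k\in\Z}$, where $k_j\in I_{i_j}$ and the distance from $k_j$ to the ends of $I_{i_j}$ tends to infinity. They form a non-empty compact shift-invariant set. Choose a minimal subset $\mathcal Y$ of it. Each $\omega\in\mathcal Y$ comes from a sequence $k_j$, and is then the sequence of data of the corresponding ultrapower. In that ultrapower, let $\Lambda_k\leqslant\G$ be the group generated by $F_k$. We have $\Lambda_{k+1}\subseteq\Lambda_k$, and $A_i\Lambda_{k+c}\subseteq\Lambda_k$ by Lemma~\ref{lem:transport}.

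\begin{lemma}\label{lem:finite}
The rank of $\Lambda_k$ is independent of $k$ and of $\omega\in\mathcal Y$. Only finitely many data occur in $\mathcal Y$.
\end{lemma}

\begin{proof}
A basis of the relations in $\omega_0$ remains valid near $\omega$. So the set where $\Lambda_0$ has maximal rank is closed. It is invariant under lowering the level, hence equal to $\mathcal Y$. The whole list in a datum then has this same rank. Relation groups are saturated, so two nested ones of equal rank coincide. Thus $\omega\mapsto\omega_0$ is locally constant on $\mathcal Y$.
\end{proof}

Hence $V=\Lambda_k\otimes\R\subseteq\G\otimes\R$ is independent of $k$. It is a module over $\cR\otimes\R$, so $P$ acts on it algebraically. Let $\|\cdot\|_k$ be the norm on $V$ whose unit ball is the convex hull of $F_k$, and let $\Delta_k=\cR\Lambda_k$. By Lemma~\ref{lem:finite}, there are only finitely many possibilities, up to isomorphism, for this normed space with its lattices $\Lambda_k,\Delta_k$ and its $\cR$-action. In particular, bounded subsets of $\cR\otimes\R$ have bounded operator norms, uniformly in $k$. For $\Phi\in\cN_1$ with linear component $A$, Lemma~\ref{lem:transport} gives
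\begin{equation}\label{eq:e}
e_k(x):=m_k(\Phi x)-Am_k(x)-m_k(\Phi x^0)\in\Delta_k,\qquad\|e_k(x)\|_k\leqslant C_\Phi.
\end{equation}
The map $v\mapsto\bar v$ extends to an equivariant linear map $p\colon V\to E$, with $|p(v)|\leqslant C2^k\|v\|_k$.

Fix an ergodic measure on $\mathcal Y$. By the two-sided Oseledets theorem \cite[Ch.~4]{Via}, for almost every $\omega$ there is a splitting $V=\bigoplus V_\chi$ with the following properties. On $V_\chi$ one has $\|v\|_k=\mathrm e^{-\chi k+o(|k|)}\|v\|_0$ as $k\to\pm\infty$, and the projections $\pr_\chi$ have $k$-norm $\mathrm e^{o(|k|)}$. Writing $\|F\|$ for the largest norm in a finite set $F$, we get
\begin{equation}\label{eq:Os}
\|\pr_\chi F_k\|_0\leqslant\mathrm e^{\chi k+o(|k|)}.
\end{equation}
The splitting is $\Gamma_1$-invariant, because operator norms are uniformly bounded. Group its summands as $V=V_-\oplus V_0\oplus V_+$ by the sign of $\chi$. Put $V_u=V_0\oplus V_+$, and name the projections accordingly. Letting $k\to-\infty$ in the bound for $p$ shows that $p(V_-)=0$. The quantity
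\[
K_k=1+\sum_{i\geqslant k}\|\pr_-F_i\|_k+\sum_{i<k}2^{\eta(i-k)}\|\pr_uF_i\|_k
\]
is finite, and is a Borel function of the $k$-th shift of $\omega$.

We now fix $\omega$ and its ultrapower. By Poincar\'e recurrence, we may assume that infinitely many $k\geqslant0$ are \emph{regular}, meaning that $K_k\leqslant K_0+1$. In Section~\ref{sec:windows} we define, for each $A\in\Gamma_1$, a number $\varepsilon_k(A)>0$ that is again a Borel function of the shifted data. We also assume that $\limsup_{k\to\infty}\varepsilon_k(A)>0$ for all $A$. This too holds for almost every $\omega$.

\subsection{The address distribution}
For $x\in\sX$ and $n\in\G$, put $a_k(x,n)=n+m_k(\sigma_nx)$ and $d_k(x)=m_k(x)-m_{k+1}(x)\in F_k$. Let $\vp\in C_c^\infty(E)$. For an internal function $f$ that takes finitely many values in $\G$ on $R\cdot\mathrm{supp}\,\vp$, put
\[
\langle f,\vp\rangle=\sum_v v\otimes\mathrm{st}\Big(R^{-d}\sum_{f(n)=v}\vp(n/R)\Big)\in\G\otimes\R.
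\]
We write $\langle a_k,\vp\rangle_x$ for the pairing with $a_k(x,\cdot)$. For a function $f$ on $\sX$, we write $\langle f,\vp\rangle_x$ for the pairing with $n\mapsto f(\sigma_nx)$. A constant $c$ pairs to $c\int\vp$.

Suppose that $f\colon\sX\to\Delta_k$ is internal and $C2^kR$-local, with $\|f\|_k\leqslant C$. If $\|\vp\|_1\leqslant1$, then
\begin{equation}\label{eq:avg}
\|\langle f-\Ex f,\vp\rangle_x\|_k\leqslant C\min\{1,(2^k\|\nabla\vp\|_1)^\eta\}.
\end{equation}
Indeed, replace $\vp$ by its means on a grid of cubes of side $(2^k/\|\nabla\vp\|_1)^{1/2}$, and use the Poincar\'e inequality and Lemma~\ref{lem:LR}(ii).

By \eqref{eq:Os} and \eqref{eq:avg}, the series in
\begin{equation}\label{eq:Psi}
\Psi^k_x(\vp)=\langle a_k,\vp\rangle_x+\sum_{i<k}\pr_u\langle d_i-\Ex d_i,\vp\rangle_x-\sum_{i\geqslant k}\pr_-\langle d_i,\vp\rangle_x
\end{equation}
converge in $V$, uniformly in $x$. We have $\Psi^k_x(\vp)-\Psi^{k+1}_x(\vp)=(\int\vp)\,\pr_u\Ex d_k$. So all $\Psi^k$ agree, up to additive constants, with the \emph{address distribution} $\Psi=\Psi^0$. Write $\vp_k=2^{-kd}\vp(2^{-k}\,\cdot)$.

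\begin{proposition}\label{prop:Psi}
Let $x,y\in\sX$ and $n\in\G$.
\begin{enumerate}
\item $\|\Psi^k_x(\vp_k)-(\int\vp)m_k(x)\|_k\leqslant C_\vp K_k$.
\item $\Psi_{\sigma_nx}(\vp)=\Psi_x(\vp(\cdot-\bar n))-(\int\vp)n$.
\item If $x$ and $y$ agree at all sites $i$ with $\bar i$ in a neighbourhood of $\mathrm{supp}\,\vp$, then $\Psi_x(\vp)-\Psi_y(\vp)\in V_-$. If $\int\vp=0$, then $\Psi_x(\vp)\in V_u$.
\item For $\Phi\in\cN_1$ with linear component $A$, there is a constant $c_\Phi\in\G\otimes\R$ such that $\Psi_{\Phi x}(\vp\circ A^{-1})=A\Psi_x(\vp)+(\int\vp)c_\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (i) and (ii) are read off from \eqref{eq:Psi}. The difference $\Psi^k_x(\vp)-\langle a_k,\vp\rangle_x$ tends to zero modulo $V_-$ as $k\to-\infty$, and modulo $V_u$ as $k\to\infty$. In the first case of (iii), $\langle a_k,\vp\rangle_x=\langle a_k,\vp\rangle_y$ for very negative $k$. In the second, $\|\langle a_k,\vp\rangle_x\|_k$ is bounded for $k\geqslant0$. This proves (iii).

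For (iv), take $\int\vp=1$. Then
\[
\langle a_k,\vp\circ A^{-1}\rangle_{\Phi x}-A\langle a_k,\vp\rangle_x=\langle e_k,\vp\rangle_x+m_k(\Phi x^0).
\]
By \eqref{eq:e}--\eqref{eq:avg}, $\pr_u\langle e_k-\Ex e_k,\vp\rangle_x\to0$ as $k\to-\infty$, and $\pr_-\langle e_k,\vp\rangle_x\to0$ as $k\to\infty$. So $\Psi_{\Phi x}(\vp\circ A^{-1})-A\Psi_x(\vp)$ is independent of $(x,\vp)$, both modulo $V_-$ and modulo $V_u$.
\end{proof}

For $u\in E$, put $\delta_u\Psi_x(\vp)=\Psi_x(\vp(\cdot-u)-\vp)\in V_u$. Let $s(u)=\Ex\,\delta_u\Psi(\vp)$, where $\int\vp=1$. By stationarity, $s$ is independent of $\vp$ and additive. It is locally bounded, hence linear, and it is $\Gamma_1$-equivariant by (iv). From \eqref{eq:Psi} we get $p(\delta_u\Psi_x(\vp))=u+O(1)$ and $\|\delta_u\Psi_x(\vp_k)\|_k\leqslant C(K_k+2^{-k}|u|)$. Letting $u$ grow yields
\begin{equation}\label{eq:s}
p\circ s=\mathrm{id},\qquad C^{-1}2^{-k}|u|\leqslant\|s(u)\|_k\leqslant C2^{-k}|u|.
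\end{equation}
So $s(E)\subseteq V_+$, and $V=s(E)\oplus Z$ with $Z=\ker p$. The next two sections prove the following.

\begin{theorem}\label{thm:Z}
The group $\Gamma_1$ acts trivially on $Z$.
\end{theorem}

\section{The non-contracting part}\label{sec:fields}

Let $Y=V/(V_-\oplus s(E))=V_0\oplus V_+/s(E)$, which is isomorphic to $Z\cap V_u$. Write $[v]$ for the class of $v$ in $Y$. For $\int\vp=0$, let $\Xi_x(\vp)=[\Psi_x(\vp)]$. The increments $\delta_u\Xi_x$ are $Y$-valued distributions of mean zero. By Proposition~\ref{prop:Psi}, they are determined locally by $x$, and
\begin{equation}\label{eq:equiv}
\delta_u\Xi_x(\vp)=A^{-n}\,\delta_{A^nu}\Xi_{\Phi^nx}(\vp\circ A^{-n})
\end{equation}
for $\Phi\in\cN_1$ with linear component $A$. By the same proposition, for $v\in\Delta_0$,
\begin{equation}\label{eq:return}
\delta_{\bar v}\Xi_x=[v]\quad\text{on any open subset of $E$ over which $x$ and $\sigma_vx$ agree.}
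\end{equation}
For each $v\in F_0$ there is an $x$ that agrees with $\sigma_vx$ on $B_R$.

Let $\alpha\in Y^*$. If $\alpha\delta_u\Xi_x(\vp)\neq0$ for one $x$, the same holds for all points that agree, on a large ball, with a shift of $x$ by at most $\varepsilon R$. These points have positive measure by linear repetitivity. So an increment that vanishes almost surely vanishes for every $x$.

The gradient of $\alpha\Xi$ is a stationary random distribution. Its spatial averages tend to zero by Lemma~\ref{lem:LR}(ii), so its spectral measure has no atom at the origin. The Bochner--Schwartz theorem \cite[Ch.~III]{GV} then gives a unique Radon measure $\nu_\alpha$ on $E^*\setminus\{0\}$ with
\[
\Ex|\alpha\Xi(\vp)|^2=\int|\widehat\vp|^2\,\mathrm d\nu_\alpha\qquad\text{whenever }\textstyle\int\vp=0.
\]
It is quadratic in $\alpha$, and $\nu_{\alpha A}$ is the image of $\nu_\alpha$ under $\xi\mapsto\xi A$. For a subspace $E'\subseteq E$, one has $\alpha\delta_u\Xi=0$ for all $u\in E'$ exactly when $\nu_\alpha$ is carried by the annihilator of $E'$.

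\begin{lemma}\label{lem:distal}
The action of $\Gamma_1$ on $Y$ is distal.
\end{lemma}

\begin{proof}
For $A\in\Gamma_1$, let $S(A)=\{\alpha\in Y^*:\alpha A^{-n}\to0\}$. Let $E(A)$ be the space of $u\in E$ for which $A^nu$ grows at most polynomially as $n\to\infty$. Since $\|\nabla(\vp\circ A^{-n})\|_1\leqslant\mathrm e^{Cn}$, formulas \eqref{eq:Os}--\eqref{eq:Psi} give, for $u\in E(A)$ and all $y$,
\[
\|\delta_{A^nu}\Xi_y(\vp\circ A^{-n})\|\leqslant C(1+|A^nu|)+C\sum_{i<0}\mathrm e^{o(|i|)}\min\{1,(2^i\mathrm e^{Cn})^\eta\}\leqslant\mathrm e^{o(n)}.
\]
By \eqref{eq:equiv}, $\alpha\delta_u\Xi=0$ for all $\alpha\in S(A)$ and $u\in E(A)$.

Write $\mathrm d\nu_\alpha=b_\xi(\alpha)\,\mathrm d\nu(\xi)$, with one measure $\nu$ and positive semidefinite forms $b_\xi$. Apply the above to all conjugates $gAg^{-1}$. For almost every $\xi$, each $g\in\Gamma_1$ then satisfies $b_\xi(S(A)g^{-1})=0$ or $\xi(gE(A))=0$. Both conditions are Zariski closed in $g$, so one of them holds for all $g$. The spaces $gE(A)$ span $E$, because on the quotient by their span $A$ is expanding and has determinant one. As $\xi\neq0$, it is the first condition that holds.

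Thus $\nu_\alpha=0$ for $\alpha\in S(A)$. By \eqref{eq:return}, such an $\alpha$ vanishes on $[F_0]$, which spans $Y$. So $S(A)=0$ for all $A\in\Gamma_1$.
\end{proof}

Let $E_0$ be the span of all $u\in E$ such that $A^nu\to0$ for some $A\in\Gamma_1$. It is invariant, the action on $E/E_0$ is distal, and $E_0$ has no non-zero distal quotient.

\begin{lemma}\label{lem:E0}
One has $\delta_u\Xi=0$ for all $u\in E_0$.
\end{lemma}

\begin{proof}
For $0<|w|\leqslant1$, use \eqref{eq:Psi} with $2^k$ comparable to $|w|$. This gives
\[
\|\pr_+\delta_w\Psi_y(\vp)\|_0\leqslant C\|\vp\|_1\sum_{i\leqslant k}\|\pr_+F_i\|_0\leqslant C\|\vp\|_1|w|^\beta
\]
for some $\beta>0$. By Lemma~\ref{lem:distal}, $A^{-n}$ grows at most polynomially on $Y$. So \eqref{eq:equiv} proves the claim for the component in $V_+/s(E)$.

For the component in $V_0$, let $D$ be the set of $\xi$ that do not vanish on $E_0$. We must show that the invariant subspace $\{\alpha\in V_0^*:\nu_\alpha(D)=0\}$ is all of $V_0^*$. If not, take an irreducible submodule of the quotient. It has an invariant inner product by Fact~\ref{fact:groups}(i). Summing $\nu_\alpha|_D$ over an orthonormal basis gives a non-zero $\Gamma_1$-invariant measure $\nu$ on $D$.

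If $\int\vp=0$, then $\|\pr_0\Psi_x(\vp_k)\|_0\leqslant\mathrm e^{o(|k|)}$ by \eqref{eq:Os}--\eqref{eq:Psi}. Choose finitely many such $\vp$ whose Fourier transforms have no common zero on a dyadic annulus. This shows that $\nu\{\mathrm e^{-n}\leqslant|\xi|\leqslant\mathrm e^n\}\leqslant\mathrm e^{o(n)}$.

Take a compact $D_0\subseteq D$ of positive measure, and let $D_n$ be the union of its images under words of length at most $n$. Then $\nu(D_n)\leqslant\mathrm e^{o(n)}$, so $\nu(D_{n+1})/\nu(D_n)\to1$ along a subsequence. The normalised measures $\nu|_{D_n}$, pushed to the projective space of $E_0^*$, accumulate at an invariant probability measure. By Fact~\ref{fact:groups}(iii), and since determinants are one, $\Gamma_1$ is bounded on a non-zero invariant subspace of $E_0^*$. This gives a distal quotient of $E_0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:Y}
The group $\Gamma_1$ acts trivially on $Y$, and $\delta_w\Xi=0$ for all $w\in W$.
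\end{proposition}

\begin{proof}
Let $E_1\supseteq E_0$ be the identity component of the closed invariant group $\{u:\delta_u\Xi=0\}$. The action of $\Gamma_1$ on $Q=(E/E_1)\oplus Y$ is distal. We show that its image is discrete. It is then trivial by Fact~\ref{fact:groups}(ii), which gives both claims.

Let $\Phi_j\in\cN_1$ have linear components $g_j$ that tend to $1$ in $\GL(Q)$. Take $v\in F_0$, and a point $x$ that agrees with $\sigma_vx$ on $B_R$. By \eqref{eq:return}, $\delta_{g_j\bar v}\Xi_{\Phi_jx}=[g_jv]$ on $g_j(-1,1)^d$, and hence on $g_j(-1,1)^d+E_1$. For large $j$ this set contains a fixed ball about the origin. We may also replace $g_j\bar v$ by some $u_j\in g_j\bar v+E_1$ with $u_j\to\bar v$.

The resulting identity on the fixed ball involves $\Phi_jx$ only on $B_{CR}$. That pattern occurs in $x^0$ within $B_{\ell CR}$. After passing to a subsequence, there is thus a single ball on which $\delta_{u_j}\Xi_{x^0}=[g_jv]$ for all $j$. Subtracting, we find
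\[
\delta_{u_j-u_i}\Xi_{x^0}=[g_jv]-[g_iv]
\]
on a ball of fixed radius. All sufficiently small patterns occur in this ball. Once $u_j-u_i$ is small, the identity therefore holds on all of $E$, and for every point of $\sX$. Taking means gives $[g_jv]=[g_iv]$. Then $\delta_{u_j-u_i}\Xi=0$, so $u_j-u_i\in E_1$ for large $i,j$.

Hence the image of $g_jv$ in $Q$ is eventually constant, and so equal to that of $v$. Repeat this for each $v\in F_0$. As the image of $F_0$ spans $Q$, some $g_j$ acts trivially on $Q$. This proves discreteness.
\end{proof}

\section{The contracting part}\label{sec:windows}

In this section we prove Theorem~\ref{thm:Z}. The idea is that boundaries of windows in internal space carry only finitely many ergodic measures. A large subgroup preserves all of these, and so cannot contract any direction.

Let $V^P$ and $E^P$ be the spaces of fixed vectors. By Proposition~\ref{prop:Y},
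\[
V/V^P=E'\oplus U,\qquad E'=E/E^P,\quad U=V_-/V_-^P,
\]
where $E'$ is embedded by $s$. We give $V/V^P$ the quotient norms $\|\cdot\|_k$. Since $V^P$ is rational, the image $\Delta'_k$ of $\Delta_k$ is a lattice. We assume $U\neq0$ until the end of Section~\ref{sec:boundary}.

\subsection{Windows}
Let $H=U\times\varprojlim\Delta'_0/\Delta'_k$, and write $|\cdot|$ for its Haar measure. For $v$ in $\Delta_0$ or $\Delta'_0$, let $v^\star$ be the natural image in $H$. The projections of the $F_i$ span $U$ and tend to zero, so each $\Delta'_k$ projects densely to $U$. Hence $\Delta_0^\star$ is dense in $H$. For $k\geqslant0$, let $H_k(t)$ be the set of $(u,z)\in H$ with $\|u\|_k\leqslant t$ and $z\equiv0\bmod\Delta'_k$.

On $\X_0=\{x\in\sX:m_0(x)\in\Delta_0\}$, define $\pi(x)=\lim_{k\to\infty}m_k(x)^\star$. Any other level-$k$ markers within $C2^kR$ of the origin give the same limit. So $\pi(\sigma_vx)=\pi(x)-v^\star$ for $v\in\Delta_0$. The \emph{window} of a type $\tau$ of level $k\geqslant0$ is $\Omega_\tau=\pi([\tau])$. It satisfies
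\begin{equation}\label{eq:IFS}
\Omega_\tau=\bigcup_{\text{edges }(\tau,\tau',v)}(\Omega_{\tau'}+v^\star).
\end{equation}
By saturation, $\Omega_\tau$ is the set of sums $\sum v_i^\star$ along infinite edge paths from $\tau$. It is therefore compact, determined by the data, and contained in $H_k(K_k)$.

Let $\fB$ be the Boolean algebra generated by all sets $\Omega_\tau+v^\star$ with $v\in\Delta'_0$. Call such a set a \emph{tile of level $k$} if $\tau$ has level $k$ and the $E'$-component of $v$ has size at most $3\ell2^k$. By \eqref{eq:IFS}, each generator of $\fB$ is a finite union of tiles of level $k$, for all large $k$.

Some window has positive measure. Indeed, for $v\in\Delta'_0$, choose a level-$0$ marker $m$ of $x^0$ such that the $E'$-component of $m+v$ has size at most $2\ell$. Then $\pi(x^0)+v^\star=\pi(\sigma_mx^0)+(m+v)^\star$ lies in a tile of level $0$. These tiles are compact, locally finite and cover a dense set, so they cover $H$.

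\begin{lemma}\label{lem:affine}
Each $A\in\Gamma_1$ is the linear part of an affine bijection of $H$ that preserves $\fB$ and Haar measure.
\end{lemma}

\begin{proof}
Let $\Phi\in\cN_1$ have linear component $A$, and put $\Phi'=\sigma_{m_0(\Phi x^0)}\Phi$. By \eqref{eq:e}, $\Phi'$ permutes $\X_0$, and $\pi(\Phi'x)=A\pi(x)+c$ for a constant $c$. The set $\Phi'[\tau]$ is determined by a ball of radius $O(R)$, and each $m_k$ takes finitely many values on it. So it is a finite union of sets $\sigma_v[\tau']$, with $v\in\Delta_0$ and $\tau'$ of high level. The same holds for the inverse of $\Phi'$. Finally, $A$ has determinant one on $U$.
\end{proof}

A \emph{pair} is a couple $(S,S')$ of disjoint sets in $\fB$ with $S$ relatively compact. If two level-$k$ tiles $\Omega_\tau+v^\star$ and $\Omega_{\tau'}+v'^\star$ come within $H_k(1)$ of each other, then $v'-v\in\Delta'_k$, and $\|v'-v\|_k\leqslant2K_k+C$ by \eqref{eq:s}. With this constant $C$, let $\fB_k$ be the finite algebra generated by the sets $\Omega_\tau+v^\star$, where $\tau$ has level $k$, $v\in\Delta'_k$ and $\|v\|_k\leqslant2K_k+C$. For regular $k$, the number of pairs in $\fB_k$ is at most some constant $M$.

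\begin{lemma}\label{lem:decomp}
Let $(S,S')$ be a pair. For all large $k$, there are a finite partition $S=\bigsqcup S_i$ and pairs $(S_i,S'_i)$, each a $\Delta_0^\star$-translate of a pair in $\fB_k$, such that $S'_i$ agrees with $S'$ on $\overline{S_i}+H_k(1)$.
\end{lemma}

\begin{proof}
Write $S$ and $S'$ as Boolean combinations of finitely many tiles of level $k$, and let the $S_i$ be the atoms inside $S$. Each $S_i$ lies in one of these tiles $T$, since $S$ is relatively compact and $H$ is not compact. In the expression for $S'$, replace every tile that misses $T+H_k(1)$ by the empty set. This gives $S'_i$.
\end{proof}

\subsection{Boundary measures}\label{sec:boundary}
Let $\mathcal M$ be the cone of functions $\lambda(S,S')\in[0,\infty)$ on pairs that are finitely additive in each variable, invariant under simultaneous translation by $\Delta_0^\star$, and zero when $\overline S\cap\overline{S'}=\varnothing$. In Lemma~\ref{lem:decomp} we then have $\lambda(S,S')=\sum\lambda(S_i,S'_i)$. So any finite set of evaluation functionals lies in the span of $M$ of them, and $\dim\mathcal M\leqslant M$.

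The elements of $\mathcal M$ are finitely additive measures on the ring generated by the rectangles $S\times S'$, and the infimum of two of them lies in $\mathcal M$ again. Thus $\mathcal M$ is a closed lattice cone of finite dimension, hence simplicial. The group of all affine maps as in Lemma~\ref{lem:affine} permutes its extreme rays, and so acts on $\mathcal M$ through a virtually abelian group. The linear parts of the maps that act trivially therefore form a group $\Gamma_2$ that is Zariski dense in $P$.

\begin{lemma}\label{lem:U}
The action of $\Gamma_2$ on $U$ is distal.
\end{lemma}

\begin{proof}
For $A\in\Gamma_1$, let $U_k$ be the unit ball of $\|\cdot\|_k$ in the subspace $\{u\in U:A^nu\to0\}$. These balls shrink to $0$ as $k\to\infty$. Let $N_k(S,S')$ be the average of $|S\cap(S'-u)|$ over $u\in U_k$. The integrand is continuous in $u$ and vanishes at $0$. So there is a largest $\varepsilon_k(A)\in\{1,\frac12,\frac13,\dots\}$ such that
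\begin{equation}\label{eq:half}
|S\cap(S'-u)|\leqslant\tfrac12N_k(S,S')\qquad\text{for }u\in\varepsilon_k(A)U_k
\end{equation}
holds for the finitely many pairs in $\fB_k$. This is the function of the data announced in Section~\ref{sec:space}. By Lemma~\ref{lem:decomp}, \eqref{eq:half} holds for every fixed pair once $k$ is large.

Suppose that $A\in\Gamma_2$ contracts a non-zero vector of $U$. Let $g$ be an affine map with linear part $A$ that acts trivially on $\mathcal M$. Take $\varepsilon>0$ and a free ultrafilter on a set of levels with $\varepsilon_k(A)\geqslant\varepsilon$.

Along this ultrafilter, the sequences $N_k(S,S')$ have at most $M$ non-zero orders of magnitude. To see this, apply Lemma~\ref{lem:decomp} at one large regular level to any finite set of pairs. For large $k$, their sequences become fixed non-negative combinations of the same $M$ sequences. There is a non-zero order, since $N_k(\Omega,H\setminus\Omega)>0$ for a window $\Omega$ of positive measure. Let $(S_0,S'_0)$ have the largest order. Then the ultralimit
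\[
\lambda(S,S')=\lim_k\frac{N_k(S,S')}{N_k(S_0,S'_0)}
\]
is finite for all pairs, and defines an element of $\mathcal M$.

Let $e\in\cR\otimes\R$ be the spectral projection of $A$ for the eigenvalues of modulus less than one. As $A^te\to0$ in $\cR\otimes\R$, there is $t$ with $A^tU_k\subseteq\varepsilon U_k$ for all $k$. Since
$|g^{-t}S_0\cap(g^{-t}S'_0-u)|=|S_0\cap(S'_0-A^tu)|$, inequality \eqref{eq:half} gives $\lambda(g^{-t}S_0,g^{-t}S'_0)\leqslant\frac12$. But $g$ preserves $\lambda$, and $\lambda(S_0,S'_0)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Z}}
If $U=0$, put $\Gamma_2=\Gamma_1$. By Proposition~\ref{prop:Y} and Lemma~\ref{lem:U}, $\Gamma_2$ is distal on $Z$. The characteristic polynomial of $A\in\Gamma_2$ on $Z$ is the quotient of those on $V$ and on $E$, so it is monic with integer coefficients. By Kronecker's theorem, its roots are roots of unity of bounded order. By Zariski density and connectedness, $P$ acts unipotently on $Z$. Being perfect, it acts trivially. \qed

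\section{Periodic zones}\label{sec:zones}

For a level $k$ of the original shift $\X$, put
\[
G_k=\cI\langle F_k\rangle\leqslant W_\Z,\qquad L_k=\{v\in\Z^d:\cI v\subseteq G_k\},\qquad\theta_k(x)=-m_k(x)+L_k.
\]
Both sequences of groups are decreasing and $\cR$-invariant, and $G_k\subseteq L_k$. The group $L_k$ contains all differences of level-$k$ markers, so it is $\ell2^k$-dense. The map $\theta_k\colon\X\to\Z^d/L_k$ is continuous, and $\theta_k(\sigma_nx)=\theta_k(x)+n$.

\begin{definition}\label{def:good}
For an integer $c\geqslant1$, the level $k$ is \emph{$c$-good} if:
\begin{enumerate}
\item $G_k$ is $c2^k$-dense in $W$, and its non-zero vectors have size at least $2^k/c$;
\item there is a set $O_k\subseteq\Z^d/L_k$, containing the image of a ball of radius $2^k/c$, such that $x_t=x_0$ whenever $\theta_k(x)\in O_k$ and $t\in c!\,G_k$.
\end{enumerate}
Each $x$ is then $c!\,G_k$-periodic on its \emph{zone} $\Zone_k(x)=\{n:\theta_k(x)+n\in O_k\}$.
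\end{definition}

A $c$-good level is $c'$-good for every $c'\geqslant c$. The aim of this section is the following.

\begin{proposition}\label{prop:good}
\leavevmode
\begin{enumerate}
\item For some $c$, the $c$-good levels form an infinite set with bounded gaps.
\item There is a finite-index subgroup $\F_1\leqslant\F$ such that, for a residual set of $y\in\X$ and all $\gamma\in\F_1$, the point $\Phi_\gamma y$ lies in the closure of the $W_\Z$-orbit of $y$.
\end{enumerate}
\end{proposition}

\subsection{A pigeonhole lemma}
An element $(w,\gamma)$ of $\G_W\rtimes\F$ acts on $\sX$ as $\sigma_w\Phi_\gamma$. The next lemma says that, on a set with few patterns, a finite-index subgroup acts with radius zero at any given site. It holds in every ultrapower as in Section~\ref{sec:ultra}, and for every finite-index subgroup in place of $\F$.

\begin{lemma}\label{lem:pigeon}
Let $n\in\G$ and $\rho=tR$, with $t>0$ real. Let $T\subseteq\sX$ show at most $M$ patterns on $n+B_{2\rho}$. Suppose that $\mathcal L\leqslant\G_W\rtimes\F$ preserves $T$ and projects onto $\F$, and that $\mathcal L\cap\G_W$ is $\rho$-dense in $\G_W$. Then each $\gamma\in\F[|\A|^M]$ has a lift $(w,\gamma)\in\mathcal L$ with
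\[
(\sigma_w\Phi_\gamma x)_n=x_n\ \text{ for all }x\in T,\qquad|(A_\gamma-1)n-w|\leqslant C(\gamma,M)\,\rho.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions $T\to\A$ that depend only on $x|_{n'+\Z^d}$, for some $n'\in n+\G_W$ with $|n'-n|\leqslant\rho$. It contains $f_0\colon x\mapsto x_n$, and $|\mathcal F|\leqslant|\A|^M$. For $g=(w,\gamma)$ put $g\cdot n'=A_\gamma n'-w\in n'+\G_W$. If $f$ depends only on $n'+\Z^d$, then $f\circ g^{-1}$ depends only on $g\cdot n'+\Z^d$, because $\Phi_\gamma^{-1}$ has finite radius.

Take $f\in\mathcal F$, with site $n'$, and let $\gamma$ be a free generator or its inverse. Choose a lift $g\in\mathcal L$ of $\gamma$ with $|g\cdot n'-n|\leqslant\rho$. Then $f\circ g^{-1}\in\mathcal F$ and $|g\cdot n-n|\leqslant C\rho$. Draw an arrow from $f$ to $f\circ g^{-1}$ with label $\gamma$.

Allow arrows to be traversed in both directions. The labels of the closed paths at $f_0$ form a subgroup of $\F$ of index at most $|\mathcal F|$, which contains $\F[|\A|^M]$. There are finitely many possible labelled graphs. So a given $\gamma\in\F[|\A|^M]$ labels a closed path whose length is bounded in terms of $\gamma$ and $M$. The product of the lifts along this path is as required.
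\end{proof}

\subsection{Invariant classes}
We return to the ultrapower of Section~\ref{sec:limit}. By Theorem~\ref{thm:Z}, $\cI V=s(W)$. Hence $\cI\Lambda_k$ and $\Pi_k=\Delta_k\cap s(W)$ are lattices in $s(W)$, and both lie in $\G_W$. By Lemma~\ref{lem:finite} and \eqref{eq:s}, $p$ maps them injectively onto $C2^k$-dense and $2^k/C$-separated lattices in $W$. In the ultrapower, $G_k$ is the ${}^*\Z$-span of a basis of $\cI\Lambda_k$. So it satisfies Definition~\ref{def:good}(i), and $G_k\cap\G=\cI\Lambda_k$.

For $k\geqslant0$, we say that $x,y\in\sX$ are in the same \emph{class of level $k$} if
\[
m_k(x)-m_k(y)\in\Delta_k\qquad\text{and}\qquad\Psi_x(\vp)-\Psi_y(\vp)\in s(E)\ \text{ for all }\vp.
\]
By \eqref{eq:e} and Proposition~\ref{prop:Psi}, $\G$ and $\cN_1$ permute the classes. A class of level $0$ is a union of at most $[\Delta_0:\Delta_k]$ classes of level $k$, and $\theta_k$ is constant on each of these.

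\begin{lemma}\label{lem:class}
Let $T$ be a class of regular level $k$.
\begin{enumerate}
\item For $n\in\G$, the number of patterns of $T$ on $n+B_{t2^kR}$ is bounded in terms of $t$ alone.
\item The stabiliser of $T$ in $\G_W\rtimes\F$ projects onto $\F$, and meets $\G_W$ in $\Pi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $n=0$. For $x,y\in T$, the vector $v=m_k(x)-m_k(y)$ is within $k$-distance $C$ of $s(E)$, by Proposition~\ref{prop:Psi}(i). Also $|p(v)|\leqslant2\ell2^k$. By \eqref{eq:s}, $\|v\|_k\leqslant C$. So $m_k$ takes boundedly many values on $T$, and we conclude by Section~\ref{sec:markers}.

(ii) For $A\in\Gamma_1$, the functions $\vp\circ A$ and $\vp$ have equal integrals over each coset of $W$. Their difference is thus a sum of derivatives of test functions along $W$. By Propositions~\ref{prop:Psi} and~\ref{prop:Y} we get, modulo $s(E)$,
\[
\Psi_{\Phi x}(\vp)\equiv A\Psi_x(\vp)+(\textstyle\int\vp)c_\Phi,\qquad\Psi_{\sigma_wx}(\vp)\equiv\Psi_x(\vp)-(\int\vp)w
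\]
for $\Phi\in\cN_1$ and $w\in\G_W$. In particular, neither operation changes $\Xi_x$. Fix $\vp$ with $\int\vp=1$, and put
\[
\Theta(x)=(\Psi_x(\vp),m_k(x))\in(\G\otimes\R)/s(E)\times\G/\Delta_k.
\]
The class of $x$ is determined by $\Xi_x$ and $\Theta(x)$. As $\Theta(\sigma_wx)=\Theta(x)-(w,w)$, the stabiliser of $T$ in $\G_W$ is $\Pi_k$.

We have $\Psi_x(\vp)\in m_k(x)+V$ and $(A-1)V\subseteq s(E)$. So $\Theta(\Phi x)-\Theta(x)$ equals $(w,w)$ plus a constant, where $w=(A-1)m_k(x)\in\G_W$. Modulo the diagonal copy of $\G_W$, it is independent of $x$, and thus defines a homomorphism from $\cN_1$ to an abelian group. This homomorphism vanishes on each $\Phi_\gamma\in[\cN_1,\cN_1]$. So for $x\in T$, some $\sigma_w\Phi_\gamma x$ lies in $T$, and then $\sigma_w\Phi_\gamma T=T$.
\end{proof}

Lemma~\ref{lem:pigeon} therefore applies to all classes of regular level $k$ and all sites, with $\rho=C2^kR$ and a single $M$. Let $\F'=\F[|\A|^M]$, with free generators $\gamma_i$. Choose lifts of the $\gamma_i$ by the lemma and extend them to a homomorphism. For each class $T$ and site $n$ we obtain a cocycle $w_n\colon\F'\to\G_W$ such that
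\begin{equation}\label{eq:lift}
\sigma_{w_n(\gamma)}\Phi_\gamma\text{ preserves $T$ and the function $x\mapsto x_n$ on it,}
\end{equation}
and $|(A_{\gamma_i}-1)n-w_n(\gamma_i)|\leqslant C2^kR$.

\subsection{From symmetries to periods}
The lifts $w_n$ fix the site $n$ approximately. If two distant sites always carry the same letter, the difference of their lifts is a period.

\begin{lemma}\label{lem:zone}
There are a regular level $k$, an integer $q\geqslant1$, and a ball of radius $\varepsilon R$ in $\G$, with $\varepsilon>0$ real, whose image $O_k$ modulo $L_k$ has the following property. If $x\in\sX$ and $\theta_k(x)\in O_k$, then $x_t=x_0$ for all $t\in q\Pi_k$.
\end{lemma}

\begin{proof}
Let $k$ be large and regular. Consider a class $T'$ of level $k$ that contains a point with $m_k=0$. Put two sites $n,n'\in B_{\ell2^kR}$ in the same \emph{column} if $x_n=x_{n'}$ for all $x\in T'$. The columns depend only on the set of patterns of $T'$ on this ball. On $T'$, the marker $m_k$ lies in $\Delta_k$ and has bounded $k$-norm. So these patterns belong to a set of bounded size that does not depend on $T'$. The total number of columns, over all such $T'$, is thus bounded independently of $k$.

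Let $T\supseteq T'$ be the class of level $0$, and take the cocycles $w_n$ of \eqref{eq:lift} for $T$. Fix a column and a site $n'$ in it. For $n$ in the column, $t_n=w_n-w_{n'}$ is a cocycle with values in $\Pi_0$, and
\begin{equation}\label{eq:tn}
|t_n(\gamma_i)-(A_{\gamma_i}-1)(n-n')|\leqslant CR.
\end{equation}
Let $\F''=\F'[N]$ with $N=[\Delta_0:\Delta_k]$. The lifts of $\gamma\in\F''$ preserve $T'$, on which the functions $x_n$ and $x_{n'}$ coincide. So the shift by $t_n(\gamma)$ preserves $T'$ and this function. Let $\Pi$ be the group generated by all these periods $t_n(\gamma)$. By the cocycle identity, the span of $p(\Pi)$ is invariant under $\F''$, and hence under $P$. Call the column \emph{thick} if this span is $W$, and \emph{thin} otherwise.

By \eqref{eq:tn}, for fixed $k$ there are only finitely many possible cocycles $t_n$, and so finitely many possible groups $\Pi$. Hence there is $q$ such that $\Pi\supseteq q\Pi_k$ for every thick column of every $T'$.

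For a thin column, let $W'\supseteq p(\Pi)$ be a maximal proper invariant subspace of $W$. Then $W/W'$ has no non-zero fixed vector. Otherwise $P$ would act unipotently, hence trivially, on $E/W'$. Modulo $W'$, the cocycle $p\circ t_n$ vanishes on the normal subgroup $\F''$. Its values are then fixed by $\F''$, so it vanishes on all of $\F'$. Take a unit functional $\zeta$ on $W$ that kills $W'$. By \eqref{eq:tn}, $|\zeta(A_{\gamma_i}-1)(\bar n-\bar n')|\leqslant C$ for all $i$. As $\sum_i(A_{\gamma_i}-1)E=W$, one of the functionals $\zeta(A_{\gamma_i}-1)$ has norm at least $1/C$. It vanishes on $E^P$. So the image of the column in $E/E^P$ lies in a compact slab of volume at most $C2^{k(d'-1)}$, where $d'=\dim E/E^P$.

Let $\widetilde L=\{u\in E:\cI u\subseteq p(\cI\Lambda_k)\}$. It contains $\bar n$ for all $n\in L_k\cap\G$, and $\widetilde L/E^P$ is $2^k/C$-separated. So the torus $E/\widetilde L$ has volume at least $2^{kd'}/C$. For large $k$, the slabs of the thin columns do not cover it. Choose the ball so that its image in the torus avoids them.

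If $\theta_k(x)\in O_k$, write $x=\sigma_ny$ with $n=-m_k(x)$ and $m_k(y)=0$. Then $n$ lies in a thick column of the class of $y$. So $y_{n+t}=y_n$ for all $t\in q\Pi_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $k$ and $q$ be as in Lemma~\ref{lem:zone}. Transfer its conclusion for a basis of $q\cI\Lambda_k$ and the negatives of these vectors. These shifts preserve $\theta_k$, so the conclusion can be iterated. Hence there is $c$ such that the level $k_j+k$ of $\X$ is $c$-good for almost all $j$, in the sense of the ultrafilter.

If (i) failed, we could choose the intervals $I_i$ of Section~\ref{sec:space} so that $I_i$ contains no $i$-good level. This contradicts what we have just shown.

For (ii), take any intervals $I_i$. Let $x\in\sX$, and take the cocycles $w_n$ of \eqref{eq:lift} for its class of level $k$. Each $t_n=w_n-w_0$ has values in $\Pi_k$, and defines an affine action of $\F'$ on $\Pi_k/q\Pi_k$. So $t_n(\gamma)\in q\Pi_k$ for $\gamma\in\F_1:=\F'[q^d]$. For such $\gamma$, let $n\in\G\cap\Zone_k(x)$. The point $x''=\sigma_{w_n(\gamma)}\Phi_\gamma x$ has the same zone as $x$, and therefore
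\[
(\sigma_{w_0(\gamma)}\Phi_\gamma x)_n=x''_{n-t_n(\gamma)}=x''_n=x_n.
\]
Thus $\Phi_\gamma x$ agrees with $\sigma_{-w_0(\gamma)}x$ on $\G\cap\Zone_k(\Phi_\gamma x)$.

Fix $\gamma\in\F_1$ and $r\in\mathbb N$. By transfer, the following holds for almost all $j$. If $y\in\X$ and $B_r\subseteq\Zone_{k_j+k}(\Phi_\gamma y)$, then $\Phi_\gamma y$ agrees on $B_r$ with a point of the $W_\Z$-orbit of $y$. These zones contain arbitrarily large balls, and hence all legal patterns. So the open set of $y$ that satisfy the last conclusion is dense. Baire's theorem gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
Solvable subgroups of $\GL(d,\Z)$ are polycyclic \cite[Ch.~2]{Seg}. With Lemma~\ref{lem:LR}(iii), the hypothesis thus gives $P\neq1$, and so $W\neq0$. Take $c$ from Proposition~\ref{prop:good}. The points $x$ with $0\in\Zone_k(x)$ for some $c$-good $k$ form an open dense set. So, for a residual set of points, every site lies in the zone of some $c$-good level. These points are Toeplitz along $W$. The maps $\theta_k$ define an odometer factor. It is infinite, since $\cI L_k\subseteq G_k$ and $\bigcap G_k=0$.
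\end{proof}

\section{Affine combinations of extended symmetries}\label{sec:main}

\subsection{An affine model}
Fix $c$ and $\F_1$ as in Proposition~\ref{prop:good}, and put $q_0=c!$. Fix a point $y$ as in part (ii) of that proposition, such that every site lies in the zone of some $c$-good level. In this section all levels are $c$-good, and $k'$ is the next one after $k$. The indices $[G_k:q_0G_{k'}]$ are bounded by some $N$.

Let $\mathbb K$ be the completion of $\Z^d$ with the groups $q_0G_k$ as a basis of neighbourhoods of $0$. The closures $\widehat W$ of $W_\Z$ and $\widehat G_k$ of $G_k$ are compact open $\cR$-modules. The point $y$ extends to a locally constant function $\tilde y$ on a dense open subset of $\mathbb K$ that contains $\Z^d$. We say that an identity holds \emph{generically} if it holds on a dense open set.

Let $\mathcal O$ be the closure of $\{(\sigma_wy,w):w\in W_\Z\}$ in $\X\times\widehat W$. It is minimal under $W_\Z$, because $y$ is Toeplitz along $W$. For each free generator $\gamma$ of $\F_1$, choose $h_\gamma$ with $(\Phi_\gamma y,h_\gamma)\in\mathcal O$. The map $(x,z)\mapsto(\Phi_\gamma x,A_\gamma z+h_\gamma)$ sends $\mathcal O$ into itself, and so onto itself. We obtain an affine action $f_\gamma(z)=A_\gamma z+h_\gamma$ of $\F_1$ on $\mathbb K$, with
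\begin{equation}\label{eq:O}
(\Phi_\gamma y,h_\gamma)\in\mathcal O\qquad\text{for all }\gamma\in\F_1.
\end{equation}
In particular, $(\Phi_\gamma y)_n=\tilde y(n+h_\gamma)$ whenever the right side is defined.

Put $x,x'\in\X$ in the same \emph{cell} of level $k$ if $\theta_k(x)=\theta_k(x')$ and there is $t\in G_k$ such that $x'$ and $\sigma_tx$ agree at all zone sites within distance $(\ell+1)2^k$ of $W$. By periodicity on zones, the cells form a finite clopen partition. They are permuted by $W_\Z$ and fixed by $G_k$. The zone of a cell contains a ball of radius $2^k/c$ inside $B_{(\ell+1)2^k}$, on which the cell shows at most $q_0^d$ patterns. For large $k$, each of these contains a whole marker pattern of level $k-C$. By Section~\ref{sec:markers}, the number of patterns of a cell on $B_{t2^k}$ is bounded in terms of $t$.

\begin{lemma}\label{lem:cells}
There are a finite-index subgroup $\F_2\leqslant\F_1$ and, for each cell $T$ of each large level $k$, a map $w_T\colon\F_2\to W_\Z$ with the following property. If $\sigma_ny\in T$ and $\gamma\in\F_2$, then the affine map $f_\gamma+w_T(\gamma)$ preserves $n+q_0\widehat G_{k'}$, and it preserves $\tilde y$ generically on $n+\widehat G_k$.
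\end{lemma}

\begin{proof}
Let $\mathcal L_T$ be the group of $(w,\gamma)\in W_\Z\rtimes\F_1$ such that $f_\gamma+w$ preserves $n+\widehat G_k$. This condition reads $(A_\gamma-1)n+h_\gamma+w\in\widehat G_k$. It depends only on $n$ modulo $L_k$, and so only on $T$. The group $\mathcal L_T$ projects onto $\F_1$ with kernel $G_k$. For $(w,\gamma)\in\mathcal L_T$, \eqref{eq:O} shows that $\sigma_w\Phi_\gamma\sigma_ny$ is a limit of points $\sigma_{t+n}y$ with $t\in G_k$, so it lies in $T$. The points $\sigma_ny\in T$ are dense in $T$. Hence $\mathcal L_T$ preserves $T$.

Let $M$ bound the number of patterns of a cell on $B_{2c2^k}$, and put $\F'_1=\F_1[|\A|^M]$. For all large $k$ and all cells $T$, each free generator of $\F'_1$ has a lift in $\mathcal L_T$ that preserves the function $x\mapsto x_0$ on $T$. Otherwise an ultraproduct of counterexamples would contradict Lemma~\ref{lem:pigeon}. Extend these lifts to a homomorphism $\gamma\mapsto(w_T(\gamma),\gamma)$.

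For $z\in n+G_k$ we have $\sigma_zy\in T$, and so $(\Phi_\gamma y)_{A_\gamma z+w_T(\gamma)}=y_z$. Thus $\tilde y(f_\gamma(z)+w_T(\gamma))=\tilde y(z)$ generically on $n+\widehat G_k$. Finally, $\F'_1$ permutes the at most $N$ cosets of $q_0\widehat G_{k'}$ in $n+\widehat G_k$. So we can take $\F_2=\F'_1[N]$.
\end{proof}

\subsection{Main result}
Let $J$ be the $\Z$-span of $\{A_\gamma-1:\gamma\in\F_2\}$. It is closed under multiplication, and it is a lattice in $\fA$ by Zariski density.

\begin{proposition}\label{prop:ring}
Every $A\in\GL(d,\Z)\cap(1+J)$ belongs to $\Gamma$.
\end{proposition}

\begin{proof}
Write $A=\sum c_iA_{\gamma_i}$, with $\gamma_i\in\F_2$, $c_i\in\Z$ and $\sum c_i=1$. As $A^{-1}\in\Z[A]$, the inverse lies in $1+J$ too. So $A$ is an automorphism of every $\cR$-module. Put $h=\sum c_ih_{\gamma_i}$ and $w_T=\sum c_iw_T(\gamma_i)$.

Fix $n\in\Z^d$ and a level $k_0$ from which on Lemma~\ref{lem:cells} holds. For $k\geqslant k_0$, let $T_k$ be the cell of $\sigma_ny$, and put $b_k(z)=Az+h+w_{T_k}$. Consider the coset $S_k=n+q_0\widehat G_{k'}$. For $\gamma\in\F_2$, both $f_\gamma+w_{T_k}(\gamma)$ and $f_\gamma+w_{T_{k'}}(\gamma)$ are homeomorphisms of $S_k$ that preserve $\tilde y$ generically. So they differ by a generic period of $\tilde y|_{S_k}$. These periods form a group. The affine combinations $b_k$ and $b_{k'}$ are therefore homeomorphisms of $S_k$ that differ by a generic period, and
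\[
\tilde y\circ b_k=\tilde y\circ b_{k'}\qquad\text{generically on }S_k.
\]
For large $k$, the function $\tilde y$ is constant on $S_k$, with value $y_n$. Chaining these identities, we get $\tilde y\circ b_{k_0}=y_n$ generically on a neighbourhood of $n$.

Write $T(n)=T_{k_0}$. Choose $u_j\in W_\Z$ with $u_j\to h$, such that $\sigma_{u_j}y$ converges to some $y'\in\X$. The integer points $An+w_{T(n)}+u_j$ tend to $b_{k_0}(n)$, and $\tilde y$ is locally constant at each of them. So they eventually carry the letter $y_n$, and eventually lie in $n+G_{k_0}$. For every $n\in\Z^d$ we obtain
\begin{equation}\label{eq:final}
y'_{An+w_{T(n)}}=y_n,\qquad\sigma_{An+w_{T(n)}}y'\in T(n).
\end{equation}

The cell $T(n)$ can be read off locally from $\sigma_{An}y'$. Indeed, $\theta_{k_0}(\sigma_{An}y')=\theta_{k_0}(y')+An$ determines $n$ modulo $L_{k_0}$. This determines $w_{T(n)}$ modulo $G_{k_0}$, since $(A-1)n+h+w_{T(n)}\in\widehat G_{k_0}$. The second part of \eqref{eq:final} then gives $T(n)$. By the first part, there is a continuous $f\colon\X\to\A$ with $y_n=f(\sigma_{An}y')$ for all $n$.

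Define $\Phi(x)_n=f(\sigma_{An}x)$. Then $\Phi\sigma_{An}=\sigma_n\Phi$ and $\Phi(y')=y$, so $\Phi(\X)=\X$ by minimality. The same construction for $A^{-1}$ gives a map $\Phi'$. The composition $\Phi'\Phi$ is an endomorphism, hence injective by Lemma~\ref{lem:LR}(iii). So $\Phi^{-1}$ is an extended symmetry with linear component $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P=1$, then $\Gamma(q)$ is trivial. Otherwise choose $q$ with $\fA\cap q\,\Mat(d,\Z)\subseteq J$, and apply Proposition~\ref{prop:ring}. The group $\Gamma$ normalises $P$, hence also $\fA$ and $\Gamma(q)$. The quotient $\Gamma/(\Gamma\cap P)$ embeds in an arithmetic subgroup of a virtually solvable $\Q$-group \cite[Thm.~4.1]{PR}, so it is virtually polycyclic \cite[Ch.~2]{Seg}. Since $\Gamma(q)$ contains a finite-index subgroup of $\Gamma\cap P$, the same holds for $\Gamma/\Gamma(q)$.
\end{proof}

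\begin{proof}[Proof of Corollary~\ref{cor:main}]
The group $\Gamma(q)$ is arithmetic in the $\Q$-group $(1+\fA)^\times$, and arithmetic groups are finitely presented \cite[Thm.~4.2]{PR}. So are $\Gamma/\Gamma(q)$ and $\cC(\X)$, and finite presentability passes to extensions.

By Wedderburn's theorems, $(1+\fA)^\times$ is the semidirect product of a unipotent normal subgroup and a product $\prod\GL(m_i,D_i)$. The perfect group $P$ projects into each $\SL(m_i,D_i)$, and non-trivially, since $P(\Q)-1$ spans $\fA$. The image of $\Gamma\cap P$ there is thus infinite. By Borel's density theorem \cite[Thm.~4.10]{PR}, infinite arithmetic subgroups of an almost $\Q$-simple group are Zariski dense. So the Zariski closure of $\Gamma(q)$ contains $\prod\SL(m_i,D_i)$. This product is connected and perfect, and hence lies in $P$.
\end{proof}

\subsection{Examples}

\begin{example}
The half-hex shift has $\Gamma=\GL(2,\Z)$ \cite{CabP}, so $P=\SL(2)$, $\fA=\Mat(2,\Q)$ and $W=\R^2$. Its decorated version in \cite{BGLM} is still Toeplitz, but has finite $\Gamma$. The converse of Theorem~\ref{thm:toeplitz} is therefore false.
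\end{example}

\begin{example}
Fields other than $\Q$ do occur. Let $m\geqslant2$, identify $\Z^{2m}$ with $\Z[\mathrm i]^m$, and put $\varpi=2+\mathrm i$. Colour each $n\neq0$ by the parity of its $\varpi$-adic valuation, and the origin arbitrarily. A ball of radius $|\varpi|^k/4$ meets $\varpi^k\Z[\mathrm i]^m$ at most once, so every pattern of this size recurs along a coset of $\varpi^{k+2}\Z[\mathrm i]^m$. The hull is thus linearly repetitive, and it is aperiodic.

The group $\GL(m,\Z[\mathrm i])$ preserves the colouring. Conversely, any $A\in\Gamma$ extends continuously to the maximal equicontinuous factor \cite{BRY}, which is the $\varpi$-adic completion. So $A$ preserves one eigenspace of multiplication by $\mathrm i$ on $\Q_5^{2m}$, and by Galois conjugation the other. Hence $\Gamma=\GL(m,\Z[\mathrm i])$ and $\fA=\Mat(m,\Q(\mathrm i))$.
\end{example}

\begin{remark}
The proof gives no effective bound on $q$, and does not determine which quotients $\Gamma/\Gamma(q)$ occur. Block substitutions with unequal side lengths need not be linearly repetitive, and those that are not fall outside Theorem~\ref{thm:main}.
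\end{remark}

\end{document}
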